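# Borel summability and the exact divergence rate of the separatrix splitting series at a Hamiltonian saddle-centre bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near a saddle-centre bifurcation of analytic area-preserving maps, the homoclinic invariant is an exponentially small factor times an asymptotic power series (Gelfreich–Brännström). We prove that this series is Gevrey-1 and Borel summable in every non-real direction. When the Stokes constant is non-zero, the Borel sum gives the invariant with relative error $O(e^{-2\pi^2/h})$, where $e^{\pm h}$ are the multipliers of the saddle. In that case the series always diverges, and its Borel transform has radius of convergence exactly $4\pi^2$. This applies to the Hénon map.

## 1. Introduction

### 1.1 Setting

Let $f_\varepsilon(x,y)=(x_1,y_1)$ be a real-analytic family of area-preserving maps with $f_0(0)=0$ and $Df_0(0)=\begin{pmatrix}1&1\\0&1\end{pmatrix}$. Assume that the coefficients of $\varepsilon$ and $x^2$ in $y_1$ are $b>0$ and $-a<0$.

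For small $\varepsilon>0$ there is a saddle with multipliers $e^{\pm h}$, where $h\sim(4ab\varepsilon)^{1/4}$. Two of its separatrices nearly form a loop. Parametrise them by functions $\gamma^u(t),\gamma^s(t)$, analytic in $e^{t}$ and $e^{-t}$ respectively, with $f_\varepsilon(\gamma(t))=\gamma(t+h)$ and with $t=0$ near the tip of the loop (Lemma 3 fixes the normalisation).

A homoclinic point $\gamma^u(t_1)=\gamma^s(t_2)$, and its orbit, are called *primary* if $|t_1|,|t_2|\le t_*$, where $t_*\ge1$ is any fixed constant. The homoclinic invariant is
$$\omega=\Omega(\dot\gamma^u(t_1),\dot\gamma^s(t_2)),\qquad \Omega=dx\wedge dy .$$

The equation $\psi(\tau+1)=f_0(\psi(\tau))$ has solutions $\psi_0^\pm$ whose first component is $-6/(a\tau^2)+O(\tau^{-4})$ at infinity in closed subsectors of $|\arg(\pm\tau)|<\pi$. The *Stokes constant* is
$$\theta=\lim_{\tau\to-i\infty}e^{2\pi i\tau}\,\Omega(\dot\psi_0^-,\psi_0^+-\psi_0^-).$$
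The existence of these objects is recovered in §7. Throughout, $q=e^{-2\pi^2/h}$.

### 1.2 Previous results

Fontich and Simó [3] proved exponentially small upper bounds for near-identity maps. Following Lazutkin [10], Gelfreich [5] derived the leading term of $\omega$. Gelfreich and Sauzin [8] proved that $\theta\neq0$ for the Hénon map, and $\theta\ne0$ holds generically [6, 7]. The strongest result I know for this bifurcation is that of Gelfreich and Brännström [6]:
$$\omega\sim\pm\frac{2\pi q}{h^2}\sum_{k\ge0}\omega_k\delta^{2k},\qquad \delta=\varepsilon^{1/4}. \tag{1}$$
For other maps see [4, 11, 13] and the recent preprint [1].

Formula (1) gives no bound on the $\omega_k$, does not decide convergence, and has only power-like relative errors. Gelfreich and Simó [9] found numerically that such series, for Hénon and standard-like maps, are divergent and Gevrey-1. To my knowledge neither property has been proved for (1). The Borel summation in [8] is in the time $\tau$ at $\varepsilon=0$, not in the parameter.

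### 1.3 The new result

Let $\mathcal S=\{-\pi/2<\arg h<3\pi/2\}$.

**Theorem.** There is a function $K(h)$, holomorphic and bounded near $0$ in every closed subsector of $\mathcal S$, with the following properties.

1. For small $h>0$, every primary homoclinic point satisfies
$$\omega^2=(2\pi q/h^2)^2\,\big(K(h)+O(q)\big).$$
2. $K$ has an asymptotic expansion $\sum K_kh^{2k}$ with $K_0=4|\theta|^2$ and
$$|K_k|\le C\,(2k+6)!\,(4\pi^2)^{-2k}.$$
The Borel transform $\sum K_k\zeta^{2k}/(2k)!$ extends holomorphically to $\mathbb C\setminus\{\zeta\in\mathbb R:|\zeta|\ge4\pi^2\}$, and $K$ is the Borel sum in every direction $0<\arg\zeta<\pi$.

Suppose now that $\theta\ne0$, and let $W=\sqrt K\sim\sum W_kh^{2k}$ with $W_0=2|\theta|$.

3. The bound and summability in (2) also hold for $W$. There are exactly two primary homoclinic orbits, and
$$\omega=\pm\frac{2\pi}{h^2}\,e^{-2\pi^2/h}\Big(W(h)+O(e^{-2\pi^2/h})\Big).$$
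Uniformly in $n\ge1$ and small $h>0$,
$$\Big|\frac{h^2|\omega|}{2\pi q}-\sum_{k<n}W_kh^{2k}\Big|\le C\sqrt n\,(2n+6)!\Big(\frac h{4\pi^2}\Big)^{2n}+Cq .$$
For $n=\lfloor2\pi^2/h\rfloor$ the right side is $O(q)$.
4. There are a real $C_*\ne0$ and an integer $\nu\le7$ such that
$$W_k=(C_*+o(1))\,\Gamma(2k+\nu)\,(4\pi^2)^{-2k}.$$
So the series diverges, and its Borel transform has radius of convergence exactly $4\pi^2$.

The variables $h^2$ and $\delta^2$ are related by an analytic diffeomorphism, and $\sum W_kh^{2k}$ is the series in (1) re-expanded. Hence **the series (1) is Gevrey-1 and divergent whenever $\omega_0\neq0$**. By [8], this includes the Hénon map $y_1=y+\varepsilon-x^2$, $x_1=x+y_1$. We do not determine $\nu$.

### 1.4 Method and conventions

We construct a third invariant curve, defined for all $h\in\mathcal S$, including the values where the fixed point is elliptic. For $\operatorname{Re}h>0$, the curves for $h$ and $-h$ give two factorisations of the same splitting map. Comparing them computes $K(h)-K(-h)$, and a Cauchy integral converts this jump into the theorem.

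The plan is modelled on one-dimensional parabolic unfoldings, where comparing the Lavaurs and Glutsyuk descriptions gives summability [2, 14]. Time–energy charts come from [4, 10]. The counterterm in §3 is a standard KAM device, and Lemma 10 is the Ramis–Sibuya (Cauchy–Heine) argument. Identity (17) resembles the Kontsevich–Soibelman wall-crossing formulas. No result of [6] is used.

Let $\mathcal H=\{|\arg h|<\pi/2\}$. For $h\in\mathcal H$, both $h$ and $-h=e^{i\pi}h$ lie in $\mathcal S$. Statements about $h\in\mathcal S$ or $h\in\mathcal H$ refer to small $h$ in an arbitrary closed subsector. Constants are independent of $h$, except in $O_h(\cdot)$. We write $\Delta u(T)=u(T+1)-u(T)$.

## 2. Normal form and model

Give $h,x,y$ the weights $1,2,3$. Let $\Phi$ be the time-one map of $x'=y$, $y'=h^2x+6x^2$.

**Lemma 1.** After a real change of variables with constant Jacobian, the family becomes $F=\Phi+\mathcal R$, holomorphic in $(x,y,h^2)$. Here $\mathcal R=O(|x|^2+|y|^2)$, and its two components have weights at least $5$ and $6$.

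*Proof.* Since $b\ne0$, the fixed points form an analytic curve $y=O(x^2)$, $\varepsilon=ax^2/b+O(x^3)$. On it, $2\cosh h=\operatorname{tr}Df=2-2ax+O(x^2)$. So $h^2$ is a coordinate on this curve.

Move the fixed point to $0$, and let $L$ be the linear part. Its logarithm $\frac h{\sinh h}(L-\cosh h)$ is holomorphic in $h^2$ and has square $h^2I$. In the basis $((\log L)e_2,e_2)$, rescaled to determinant one, $L=D\Phi(0)$. A homothety of ratio $-6/a$ makes the coefficient of $x^2$ in $y_1$ equal to $6$ at $h=0$.

The only remaining terms of $F-\Phi$ of too low a weight are $(\alpha x^2,\alpha'xy)$. Area preservation gives $\alpha'=-2\alpha$, and the new coordinate $y+\alpha x^2$ removes both. ∎

This change multiplies $\omega$ and $\theta$ by the same constant, so we work with $F$. A *solution* will mean a holomorphic solution of $\psi(T+1)=F(\psi(T))$.

Put $|v|_r=|v_1|+|v_2|/r$. If $r$ is small, $|h|\le r$ and $|v|_r\le C_0r^2$, then Lemma 1 gives, in the induced norms,
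$$\|DF(v)-I\|_r\le Cr,\qquad\|D^2\Phi(v)\|_r\le C/r,\qquad\|D^2\mathcal R(v)\|_r\le Cr. \tag{2}$$

The model flow has the separatrix
$$\phi=(w,w'),\qquad w(T)=-\frac{h^2}{4\cosh^2(hT/2)} .$$
It has period $P=2\pi i/h$ and poles at $P/2+P\mathbb Z$. Set
$$v_1(t)=-\frac{\cosh(t/2)}{4\sinh^3(t/2)},\qquad v_2=v_1\int_0^tv_1^{-2}=v_1\big(\sinh2t-16\sinh t+30t-32\tanh\tfrac t2\big).$$
Then $v_2=O(t^4)$ at $0$, its poles lie in $2\pi i\mathbb Z$, and
$$v_2(t+2\pi i)=v_2(t)+60\pi i\,v_1(t). \tag{3}$$

The variational equation along $\phi$ has the solutions $\varphi_1=\phi'$ and $\varphi_2^\pm=(h^{-4}v_2,h^{-3}v_2')(hT\mp i\pi)$. The matrix $U=(\varphi_1,\varphi_2^\pm)$ has determinant one, and $U(T)U(\tau)^{-1}$ does not depend on the sign. Define
$$\rho(T)=|h|+|T-P/2|^{-1}+|T+P/2|^{-1},\qquad\mu(T)=e^{-|\operatorname{Re}hT|},\qquad|\cdot|_T=|\cdot|_{\rho(T)} .$$
The formulas give
$$|\phi|_T\le C\rho^2\mu,\qquad|\varphi_1|_T\le C\rho^3\mu,\qquad|\varphi_2^\pm|_T\le C\rho^{-4}\mu^{-1}. \tag{4}$$
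These hold where $|hT|\le C(1+|\operatorname{Re}hT|)$ and $T$ is at distance at least $c/|h|$ from the poles other than $P/2$ and $-P/2$. For $\varphi_2^\pm$ we also require that distance from $\mp P/2$.

## 3. Three invariant curves

Let $h\in\mathcal S$, so that $\arg P=\pi/2-\arg h\in(-\pi,\pi)$. Fix $\beta>0$ with $|\arg P|\le\pi-4\beta$. Let $\mathcal C$ be the closed convex cone with bisector $\mathbf n=e^{i\arg P/2}$ and half-opening $|\arg P|/2+\beta$. For a large constant $R$, put
$$p=P/2-R\mathbf n,\qquad D=\mathbb C\setminus\big((p+\mathcal C)\cup(-p-\mathcal C)\big).$$
For small $h$ the following hold, with constants independent of $R$.

* **(D1)** $D$ is star-shaped about $0$, and its horizontal sections are intervals of length at least $c/|h|$. Within distance $2$ of $D$ we have $\rho\le C/R$, and (4) applies.
* **(D2)** Every $T\in D$ lies on a line in $D$ making an angle at least $\beta$ with both $\mathbb R$ and $P\mathbb R$. Indeed, take $T\mathbb R$ if $T\notin\pm\mathcal C$, and a parallel to an edge of $\mathcal C$ otherwise.
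* **(D3)** The line $\ell_0=i\mathbf n\mathbb R$ is at distance at least $c/|h|$ from $\partial D$. We have $\operatorname{Re}hT\to-\infty$ at the upper end of $D$, and $\operatorname{Re}hT\to+\infty$ at the lower end.
* **(D4)** $\int_{[0,T]}\rho^k\mu\,|d\tau|\le C_k\rho(T)^{k-1}$ for $T\in D$ and $k\ge2$.

To see (D4), suppose $T$ is nearer to $P/2$ than to $-P/2$. The vectors $T-P/2$ and $P$ make an angle at least $\beta$. Therefore $|uT-P/2|\ge c(u|T-P/2|+(1-u)|P|)$ for $0\le u\le1$. Now integrate, using $\mu(\tau)\le Ce^{-c|h\tau|}$.

**Proposition 2.** For $h\in\mathcal S$ there is a solution $\psi$ on $D$, holomorphic in $h$ and independent of $\beta$ and $R$, with $|\psi-\phi|_T\le C\rho^4\mu$. Moreover $\psi=\phi+O_h(\mu^2)$ at the upper end, and $\psi=\phi(\cdot+t_h)+O_h(\mu^2)$ at the lower end, where $t_h=O(h)$.

*Proof. The linear problem.* Put
$$\|\xi\|=\sup_D\frac{|\xi|_T}{\rho^4\mu},\qquad\|g\|_*=\sup_D\frac{|g|_T}{\rho^5\mu^2},\qquad J(g)=\int_{\ell_0}\Omega(\varphi_1(\tau+1),g(\tau))\,d\tau .$$
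Since $|\Omega(v,v')|\le\rho|v|_T|v'|_T$, we have $|J(g)|\le C|h|^8\|g\|_*$. With $\mathsf k(\tau)=(e^{2\pi i\tau}-1)^{-1}$, define
$$\mathcal Gg(T)=\int_\ell\mathsf k(\tau-T)\,U(T)U(\tau+1)^{-1}g(\tau)\,d\tau ,$$
where $\ell$ is an upward line through $T-\frac12$ as in (D2). If $T-\frac12\notin D$, use a line through $T+\frac12$ and subtract $U(T)U(T+1)^{-1}g(T)$. By the residue theorem, $\xi=\mathcal Gg$ is independent of these choices, is holomorphic, and solves
$$\xi(T+1)=D\Phi(\phi(T))\,\xi(T)+g(T).$$

We claim that $\|\mathcal Gg\|\le C\|g\|_*$ if $J(g)=0$. Let $\|g\|_*=1$. On $\ell$, the kernel differs by $O(e^{-c|\tau-T|})$ from the function equal to $-1$ above $T$ and $0$ below. By Gronwall's inequality and $\rho\le C/R$, the propagator $U(T)U(\tau+1)^{-1}$ and the ratios of the weights at $\tau$ and $T$ are $O(e^{C|\tau-T|/R})$. So, up to an error $C\rho^5\mu^2$,
$$\mathcal Gg(T)=\varphi_1(T)\int_\infty^T\Omega(g(\tau),\varphi_2^\pm(\tau+1))\,d\tau+\varphi_2^\pm(T)\int_\infty^T\Omega(\varphi_1(\tau+1),g(\tau))\,d\tau . \tag{5}$$
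Here $\infty$ is the upper end, and we choose the sign for which $\pm P/2$ is nearer to $T$.

The integrands are $O(\rho^2\mu)$ and $O(\rho^9\mu^3)$. Integrate along $\ell_0$ to $0$ and then along $[0,T]$. By (D4), the integrals are $O(\rho(T))$ and $O(\rho(T)^8)$. If $|\operatorname{Re}hT|\ge1$, use $J(g)=0$ to compute the second integral instead along the half-line from (D2) on which $\mu$ decreases. This gives $O(|h|^8\mu(T)^3)$. The claim now follows from (4).

*The fixed point.* For $\psi=\phi+\xi$ the forcing term is
$$\mathcal N(\xi)=F(\phi+\xi)-\Phi(\phi)-D\Phi(\phi)\xi .$$
By (2), $\|\mathcal N(0)\|_*\le C$. On a ball $\|\xi\|\le C_1$, for large $R$, the map $\mathcal N$ has Lipschitz constant $C(1+C_1)R^{-2}$.

Let $g_0(T)=(0,hww')(T+1)$. Then $\|g_0\|_*\le C$. Also $J(g_0)=h\int ww'^2$ is a non-zero constant times $h^8$, as one sees by rotating the contour to $hT\in\mathbb R$. Hence, for large $C_1$ and then large $R$,
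$$\xi\mapsto\mathcal G(\mathcal N(\xi)-jg_0),\qquad j=J(\mathcal N(\xi))/J(g_0),$$
is a contraction of the ball. Near a fixed line in $D$, the iterates of $0$ are holomorphic in $h$ and do not involve $\beta$ or $R$. The same is therefore true of the fixed point.

*The counterterm vanishes.* We have obtained $\psi=(x,y)$ with $\psi(T+1)=F(\psi(T))-jg_0(T)$. The curve $\psi(\ell_0)$ is a loop based at $0$. The integral of $y\,dx$ over it is unchanged by $F$, by area preservation. It is also unchanged by $T\mapsto T+1$, by Cauchy's theorem. Since $g_0$ has zero first component,
$$0=j\int_{\ell_0}(hww'x')(T+1)\,dT=j\,\big(J(g_0)+O(h^{10})\big).$$
Here $x'-w'=O(h^5\mu)$ by (D3) and Cauchy's estimate. Thus $j=0$.

*The ends.* At either end, the second integral in (5) is $O_h(\mu^3)$, and the first differs from its limit by $O_h(\mu)$. That limit is $0$ at the upper end and $O(h)$ at the lower end. At the lower end $\phi=\text{const}\cdot e^{-hT}+O_h(\mu^2)$, so adding $O(h)\varphi_1$ amounts to a time shift $t_h=O(h)$. ∎

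For $h\in\mathcal H$ and any small fixed $\epsilon>0$, put
$$V^u=\{\operatorname{Re}hT<-\epsilon\}\cup\{|\operatorname{Im}T|<\tfrac14\operatorname{Im}P,\ \operatorname{Re}hT<1/\epsilon\},\qquad V^s=-V^u .$$

**Lemma 3.** There are solutions $\psi^{u,s}$ on $V^{u,s}$ with $|\psi^{u,s}-\phi|_T\le C|h|^4\mu^2$. They are holomorphic in $h$, real for real $h$, and $P$-periodic in the respective half-planes.

*Proof.* On $V^u$ we have $\rho\asymp|h|$ and $\mu\asymp|e^{hT}|$. Solve
$$\xi(T)=\sum_{n\ge1}U(T)U(T-n+1)^{-1}\mathcal N(\xi)(T-n).$$
The propagator is unchanged when $T$ is translated by $P$, so in the half-plane we may assume $|\operatorname{Im}hT|\le\pi$ when applying (4). The sum is then bounded by $C|h|^4\mu^2\|\mathcal N(\xi)\|_*$. As $\mathcal N$ has Lipschitz constant $O(h^2)$, the iteration converges, and it preserves the stated properties. For $\psi^s$, sum in the opposite direction. ∎

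Thus we may take $\gamma^{u,s}(t)=\psi^{u,s}(t/h)$.

## 4. Difference equations on strips

A *strip* is a set $\{T_0+x+s\mathbf e:|x|\le l,\ s\in\mathbb R\}$, with $x$ real, $l\ge4$ fixed, $\operatorname{Im}\mathbf e=\pm1$ and $|\mathbf e|\le C$. A *half-strip* is its part $s\ge0$. Put
$$z=e^{\pm2\pi i(T-T_0)},\qquad\|u\|_\gamma=\sup e^{\gamma|s|}|u| ,$$
so that $|z|=e^{-2\pi s}$.

**Lemma 4.** (a) On a strip, let $0<\eta\le\pi$ and $\|g\|_{-\eta}<\infty$. The problem $\Delta u=g$, $u(T_0)=0$ has a unique solution that is $O(e^{\pi|s|})$. It satisfies $\|u\|_{-\eta}\le C\eta^{-1}\|g\|_{-\eta}$.

(b) On a half-strip, let $u=O_h(e^{\pi s})$ and $\|\Delta u\|_\gamma<\infty$, where $0<\gamma\notin2\pi\mathbb Z$. Then $u=\sum_{0\le k<\gamma/2\pi}u_kz^k+\tilde u$ with constants $u_k$, and
$$|u_k|+\|\tilde u\|_\gamma\le C_\gamma\big(\|\Delta u\|_\gamma+\sup_{s\le2}|u|\big).$$

*Proof.* (a) Integrate $g$ along the strip against $\mathsf k(\tau-T)-\mathsf k(\tau-T_0)$, treating the poles as in §3. This kernel is bounded between the heights of $T_0$ and $T$, and decays at rate $2\pi$ outside. A periodic function that is $O(e^{\pi|s|})$ is constant, which gives uniqueness.

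(b) Consider an upper half-strip, and let $n=\lfloor\gamma/2\pi\rfloor$. Integrate $\Delta u$ from $T_0$ to infinity against $e^{-2\pi in(\tau-T)}\mathsf k(\tau-T)$. This kernel grows at rate $2\pi n<\gamma$ above $T$ and decays at rate $2\pi(n+1)>\gamma$ below $T$. For $s\ge1$ we obtain $u_*$ with $\Delta u_*=\Delta u$ and $\|u_*\|_\gamma\le C_\gamma\|\Delta u\|_\gamma$. Then $u-u_*$ is a function of $z$ with a removable singularity at $0$. Apply Cauchy's estimates. ∎

**Lemma 5.** Let $\psi,\hat\psi$ be solutions on a half-strip not parallel to $P$. Suppose $|\psi|_r,|\hat\psi|_r\le C_0r^2$ for a sufficiently small fixed $r$, and $\psi=O_h(\mu)$, $\hat\psi-\psi=O_h(\mu^2)$. Then $|\hat\psi-\psi|\le Ce^{-\pi s}$, uniformly in $h$.

*Proof.* Let $\xi=\hat\psi-\psi$. The weight $\mu$ decays at a rate $\varkappa$ with $0<\varkappa\le C|h|$, and
$$\xi(T+1)-DF(0)\xi(T)=O_h(\mu|\xi|).$$
Let $\xi^\pm$ be the components of $\xi$ along the eigenvectors for $e^{\pm h}$. Suppose $\xi=O_h(e^{-\gamma s})$ with $2\varkappa\le\gamma\le\pi$. The functions $e^{\mp hT}\xi^\pm$ tend to zero, and Lemma 4(b) applied to them gives $\xi=O_h(e^{-(\gamma+\varkappa)s})$. Starting from $\gamma=2\varkappa$ and iterating, we get $\|\xi\|_\pi<\infty$.

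By (2), $|\Delta\xi|_r\le Cr|\xi|_r$. Lemma 4(b), in the norm $|\cdot|_r$, now gives $\|\xi\|_\pi\le Cr\|\xi\|_\pi+C$ with uniform constants. ∎

## 5. Charts and transition maps

Fix a centre $T_0=O(1/h)$ and a scale $d$. The scale is $d=1$ (the *inner* case) or $d=1/|h|$ (the *outer* case). A function $u(T)$, depending on $h$, is *tempered* if for every $\eta>0$
$$|u(T)|\le C_\eta e^{\eta(d+|T-T_0|)}\qquad\text{for }|h|<h_\eta .$$
In the inner case, tempered constants are bounded. In the outer case, all powers of $h$ and all inner tempered functions are tempered.

Let $\mathcal T$ be the ring of formal power series in a variable $E$ with holomorphic tempered coefficients. Each estimate below involves finitely many coefficients. We therefore let the bound on $|h|$ depend on the coefficient. We also shrink domains slightly without comment, so that $\partial_T$ preserves $\mathcal T$.

A *chart* along a solution $\psi$ is a series $\Psi=\psi+\psi_1E+\dots\in\mathcal T^2$ such that
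$$\Psi(T+1,E)=F(\Psi(T,E)),\qquad\Omega(\partial_T\Psi,\partial_E\Psi)=1. \tag{6}$$
Then $Y=(\psi',\psi_1)$ has determinant one and $Y(T+1)=DF(\psi)Y(T)$. A *shear* is a map $(T,E)\mapsto(T+\lambda(E),E)$ with $\lambda$ tempered.

**Lemma 6.** The solutions $\psi$ on $D$ and $\psi(\cdot-P)$ on $D+P$ have inner charts centred at $P/2$. The solutions $\psi^{u,s}$ have outer charts $\Psi^{u,s}$, real for real $h$. All are holomorphic in $h$. Two charts along the same solution, even if given only on a strip, differ by a shear.

*Proof.* Take $T_0=P/2\mp R'$, with $R'$ large, in the first two cases, and $T_0=\mp2/h$ in the last two. If $x$ is the first component of the solution, then $1/x'(T_0)$ is tempered, by Proposition 2 and Lemma 3.

Let $M=DF(\psi)$. For small fixed $r$, (2) gives $\|M-I\|_r\le Cr$ at all but boundedly many points of any horizontal orbit. Hence
$$\big\|(M(T+n-1)\cdots M(T))^{\pm1}\big\|\le C_\eta e^{\eta n}. \tag{7}$$

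For tempered data, the equation $u(T+1)=Mu+g$ with prescribed $u(T_0)$ has a unique tempered solution. To see this, fix $\eta$. Choose a strip in the domain, through a bounded integer translate of $T_0$, on which $\|M-I\|_r\le Cr\ll\eta$. Its direction is $i\mathbf n$ in the first two cases and $P$ in the others. On this strip, solve $\Delta u=(M-I)u+g$ by contraction, using Lemma 4(a). Then extend horizontally by (7). The contraction also gives uniqueness in the class $O(e^{\pi|s|})$, so the result is independent of $\eta$.

Now solve the first equation of (6) order by order, with $\Psi(T_0,E)=\psi(T_0)+(0,E/x'(T_0))$. The Jacobian of $\Psi$ is periodic in $T$ and tempered. So it is a series $1+O(E)$ independent of $T$, and reparametrising $E$ makes it $1$.

Finally, suppose two charts agree modulo $E^j$. Their $E^j$ coefficients differ by $Yu$, where $u$ is periodic and $O_h(e^{\pi|s|})$, hence constant. The Jacobian condition at order $E^{j-1}$ says that the second component of $u$ vanishes. A shear removes the first. ∎

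For a Hamiltonian $X(T,E)$, let $e^X$ be the formal time-one map of $\mathcal L_X=X_E\partial_T-X_T\partial_E$. Thus $\Psi\circ e^X=\sum\mathcal L_X^n\Psi/n!$. Compositions of such maps obey the Baker–Campbell–Hausdorff (BCH) formula with
$$[X,X']=X_TX'_E-X_EX'_T .$$
For a shear $S$ we have $S^{-1}e^XS=e^{X\circ S}$.

If $X=\sum_{k\ge1}x_k(E)z^k$, the Lie series is finite modulo $z^N\mathcal T$. It preserves (6) modulo $z^N\mathcal T$, with $F$ expanded in its Taylor series about $\psi$. This is because $\mathcal L_X$ is a divergence-free derivation commuting with the unit shift.

**Lemma 7.** Let $\Psi,\hat\Psi$ be charts on a half-strip, along solutions as in Lemma 5. There are a unique shear $S$ with $\lambda(0)=0$ and a unique $X=\sum_{k\ge1}x_k(E)z^k$ with tempered $x_k$ such that
$$\hat\Psi\circ S\equiv\Psi\circ e^X\pmod{z^N\mathcal T}\qquad\text{for all }N .$$
We write $\hat\Psi\simeq\Psi\circ e^X$. Both $S$ and $X$ are holomorphic in $h$. They are unchanged on passing to another half-strip joined to the first, far out, by horizontal segments in the domains of both charts.

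*Proof.* Lemma 4(b), with $\gamma=2\pi N-\eta$, gives for $u\in\mathcal T$
$$\Delta u\in z^N\mathcal T\ \Longrightarrow\ u\equiv\sum_{k<N}u_k(E)z^k\pmod{z^N\mathcal T}, \tag{8}$$
with tempered $u_k$.

First take $u=Y^{-1}(\hat\psi-\psi)$. By Lemma 5, $u\to0$, and $\Delta u=Y(T+1)^{-1}O(|\hat\psi-\psi|^2)\in z\mathcal T$. So $\hat\psi\equiv\psi$ modulo $z$. The last paragraph of the proof of Lemma 6, read modulo $z$ with the help of (8), then gives $S$ with $\hat\Psi\circ S\equiv\Psi$ modulo $z$.

Suppose that $\hat\Psi\circ S-\Psi\circ e^X=D\Psi\cdot u$ with $u\in z^k\mathcal T^2$ and $k\geq1$. The two equations (6) give $\Delta u\equiv0$ and $\operatorname{div}u\equiv0$ modulo $z^{k+1}$. By (8), $u\equiv z^ku_k(E)$. A divergence-free field of this form has a Hamiltonian $x_k(E)z^k$. Adding it to $X$ completes the induction.

A constant in $z\mathcal T$ is zero, so every step is unique. The coefficients are locally uniform limits as $s\to\infty$, hence holomorphic in $h$.

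Finally, the congruences propagate along horizontal segments, on which $|z|$ is constant. For $\hat\psi-\psi$, use (7) with $DF$ averaged over $[\psi,\hat\psi]$. After that, the lowest-order discrepancy in $(z,E)$ solves the variational equation modulo higher order, so (7) applies again. ∎

**Lemma 8.** There is a series $\mathcal P(E)=P+\sum_{j\ge1}P_j(h)E^j$ whose coefficients are odd in $h$ and meromorphic at $0$, with
$$P_j=O(h^{-1-6j}),\qquad\Lambda:=\pi iP_1=60\pi^2h^{-7}(1+O(h)).$$
The shear $\Pi(T,E)=(T+\mathcal P(E),E)$ satisfies $\Psi^{u,s}\circ\Pi=\Psi^{u,s}$ in the half-planes of Lemma 3.

*Proof.* The Birkhoff normal form of $F$ is the time-one map of a Hamiltonian $H(I)=hI+\cdots$, where $I=\xi_1\xi_2$. Put $E=H(I)$ and $\mathcal P=2\pi i/H'(I)$. Replacing $h$ by $-h$ exchanges the eigendirections, changes $I$ to $-I$ and preserves $E$. So $\mathcal P$ is odd in $h$.

In the variables $(x/h^2,y/h^3)$, the map $F$ is $O(h^3)$-close to the time-$h$ map of $x''=x+6x^2$, and its eigenvectors do not depend on $h$. Each normalisation step divides terms divisible by $h$ by some $e^{nh}-1$ with $n\ne0$. So each step is holomorphic at $h=0$, where it normalises the flow.

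It follows that $h\mathcal P$ is a series in $E/h^6$ with coefficients holomorphic at $h=0$. At $h=0$ it is the complex period of the flow as a function of the energy. Differentiating the periodicity relation in the energy and using (3), we find that this period has derivative $-60\pi i$ at energy zero.

For real $h$, Moser's theorem [12] says that the normal form of an analytic area-preserving map at a hyperbolic fixed point is attained by an analytic symplectic change of variables. The formula $(\xi_1,\xi_2)=(ce^{H'T},c^{-1}Ie^{-H'T})$ then gives a $\Pi$-invariant solution of (6) along $\psi^u$. Its coefficients grow polynomially on vertical strips. By the uniqueness argument of Lemma 6, it differs from $\Psi^u$ by a shear. Shears commute, so $\Psi^u\circ\Pi=\Psi^u$. Analytic continuation extends this to $h\in\mathcal H$. The stable case is the same. ∎

## 6. Two factorisations of the splitting map

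### 6.1 Invariants on $\mathcal S$

The solutions $\psi$ and $\psi(\cdot-P)$ differ by $O_h(\mu^2)$ at both ends. Take half-strips in the directions $\pm i\mathbf n$, based at $P/2\pm is_0\mathbf n$ with $s_0$ large and fixed. They lie in $D\cap(D+P)$, and Lemma 5 applies on them.

Let $\Psi,\hat\Psi$ be the inner charts along these two solutions. Lemma 7 gives $\hat\Psi\simeq\Psi\circ e^X$, where
$$X=\sum_{k\ge1}a_k(E)e^{2\pi ik(T-P/2)}\ \text{ above},\qquad X=\sum_{k\ge1}b_k(E)e^{-2\pi ik(T-P/2)}\ \text{ below}. \tag{9}$$
The Taylor coefficients of $a_k$ and $b_k$ are **bounded** as $h\to0$, because the charts are inner. Define
$$\kappa(h)=a_1(0)b_1(0),\qquad m(E)=a_2b_1^2+a_1^2b_2=m_0(h)+m_1(h)E+\cdots .$$
A shear of $\Psi$ multiplies $a_k$ and $b_k$ by $e^{\pm2\pi ik\lambda(E)}$. So $\kappa,m_0,m_1$ are independent of all choices, and they are bounded and holomorphic on $\mathcal S$.

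**Proposition 9.** For $h\in\mathcal H$,
$$\kappa(-h)-\kappa(h)=2\pi i\,q^2\big(m_1(h)+4\Lambda m_0(h)+O(|q|^{1/2})\big), \tag{10}$$
$$m_0(-h)-m_0(h)=-\tfrac43(2\pi i\Lambda)^3q^2\big(\kappa(h)^3+O(h)\big), \tag{11}$$
and $m_1(-h)-m_1(h)=O(\Lambda^4q^2)$.

The proof occupies the rest of this section, in which $h\in\mathcal H$ and all charts are outer.

### 6.2 Comparison with the separatrices

Put $Q(E)=e^{\pi i\mathcal P(E)}$, so that $Q(0)=q$, and
$$A_k=a_kQ^ke^{2\pi ikT},\quad B_k=b_kQ^ke^{-2\pi ikT},\quad A=\sum A_k,\quad B=\sum B_k .$$
On letters $A$ and $B$, with any decoration, the subscript $k$ denotes the Fourier mode $k$ and $-k$ respectively.

Write $O_*(\alpha)$ for a series whose $E^j$ coefficient is $O(\alpha\Lambda^j)$ for each $j$, for bounded $T$. In this notation, each $\partial_E$ and each bracket costs one factor $\Lambda$. By Lemma 8 and §6.1,
$$Q=q\,(e^{\Lambda E}+O_*(h)),\qquad a_k=a_k(0)+O_*(h),\qquad b_k=b_k(0)+O_*(h). \tag{12}$$

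Replace $\Psi$ by $\Psi(T-\frac12(\mathcal P(E)-P),E)$. Since $\Psi\circ\Pi^{-1}$ is a chart along $\psi(\cdot-P)$, (9) becomes
$$\Psi\circ\Pi^{-1}\simeq\Psi\circ e^{A\circ\Pi^{-1}}\ \text{ above},\qquad\Psi\circ\Pi^{-1}\simeq\Psi\circ e^B\ \text{ below}. \tag{13}$$

Next compare $\psi$ with $\psi^u$ on the upper half-strip along $\ell_0$ that starts at height $-\epsilon/|h|$. Compare $\psi$ with $\psi^s(\cdot+t_h)$ on the opposite half-strip. For small $\epsilon$ these lie in the relevant domains, and we take them wide enough to contain the disc $|T|\le5$. By Proposition 2 and Lemmas 3, 5 and 7,
$$\Psi^u\circ S_1\equiv\Psi\circ e^{-\mathbf A},\qquad\Psi^s\circ S_2\equiv\Psi\circ e^{\mathbf B}. \tag{14}$$
Here $\mathbf A$ has only positive modes, $\mathbf B$ has only negative modes, and the $S_i$ are shears with constant terms $O(h)$.

Compose (14) with $\Pi^{-1}$, which fixes the left sides by Lemma 8. Comparing with (13) and using the uniqueness in Lemma 7, we get
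$$e^{\mathbf A}=e^{\mathbf A\circ\Pi}e^A,\qquad e^{\mathbf B}=e^Be^{\mathbf B\circ\Pi^{-1}} .$$
Since $\mathbf A_k\circ\Pi=Q^{2k}\mathbf A_k$, the BCH formula solves this mode by mode:
$$\mathbf A_1=\frac{A_1}{1-Q^2},\qquad\mathbf A_k=A_k+O_*(\Lambda^{k-1}q^{k+2}). \tag{15}$$
The same formulas hold for $\mathbf B$.

On the disc $|T|\le5$ we have $|z|\le e^{-c/|h|}$. Taking $N$ large in Lemma 7, we see that (14) holds there modulo $q^5\mathcal T$. By (15), all Lie series are finite modulo $q^5$. Therefore
$$\Psi^s\circ S_2\equiv\Psi^u\circ S_1\circ e^{\mathbf A}e^{\mathbf B}\pmod{q^5}. \tag{16}$$

Now repeat the construction with $-h$, which gives the same map $F$, and mark the resulting objects with a tilde. The series $\mathcal P$ changes sign, and the upper end is now the stable one. Define $\tilde A,\tilde B$ from $\tilde a_k,\tilde b_k$ using the same $Q$ as before. The analogue of (13) is
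$$\tilde\Psi\circ\Pi\simeq\tilde\Psi\circ e^{\tilde A}\ \text{ above},\qquad\tilde\Psi\circ\Pi\simeq\tilde\Psi\circ e^{\tilde B\circ\Pi}\ \text{ below}.$$
The same argument gives
$$\Psi^s\circ S_4\equiv\Psi^u\circ S_3\circ e^{\tilde{\mathbf B}}e^{\tilde{\mathbf A}}\pmod{q^5},$$
where $e^{\tilde{\mathbf A}}=e^{\tilde A}e^{\tilde{\mathbf A}\circ\Pi}$ and $e^{\tilde{\mathbf B}}=e^{\tilde{\mathbf B}\circ\Pi^{-1}}e^{\tilde B}$. In particular, (15) holds with tildes.

We can cancel $\Psi^u$ between the two expressions for $\Psi^s$. Indeed, on the disc, the second component of $\psi^u$ has derivative $\frac18h^4(1+o(1))$. So the two time shifts at $E=0$ agree modulo $q$. Since $\det D\Psi^u=1$, agreement at higher orders in $(q,E)$ follows by induction. Hence
$$e^{\mathbf A}e^{\mathbf B}\equiv S_5\,e^{\tilde{\mathbf B}}e^{\tilde{\mathbf A}}S_6$$
for shears with $S_5S_6\equiv\mathrm{id}$ modulo $q$.

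Write $S_5S_6=e^Z$ with $Z=Z(E)\in q\mathcal T$, and put $S=S_6e^{-Z/2}$. Then
$$e^{\mathbf A}e^{\mathbf B}\equiv e^{Z/2}e^{B'}e^{A'}e^{Z/2}\pmod{q^5},\qquad A'=\tilde{\mathbf A}\circ S,\quad B'=\tilde{\mathbf B}\circ S. \tag{17}$$
The unknown shear $S$ drops out of every product of total mode zero.

### 6.3 Solving (17)

Take logarithms in (17), ignoring additive constants. The cubic BCH term is symmetric in its two arguments, and
$$\log(e^{Z/2}e^Xe^{Z/2})=X+Z+\tfrac1{12}\operatorname{ad}_X^2Z-\tfrac1{24}\operatorname{ad}_Z^2X+(\text{degree}\ge5).$$
Put $\delta A=A'-\mathbf A$ and $\delta B=B'-\mathbf B$. The series $\delta A$, $\delta B$ and $Z$ have disjoint sets of modes, so we can solve successively.

* Modulo $q^2$: $\delta A\equiv\delta B\equiv Z\equiv0$.
* Modulo $q^3$: $\delta A\equiv\delta B\equiv0$ and $Z\equiv[A_1,B_1]$.
* Modulo $q^4$: $\delta A\equiv[A_2,B_1]$ and $\delta B\equiv[A_1,B_2]$.

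Modulo $q^5$, the quartic BCH terms and the brackets $[\delta A,B_1]$, $[A_1,\delta B]$ have mode zero. The modes $\pm2$ therefore give
$$\delta A_2\equiv[A_3,B_1]-\tfrac1{12}\operatorname{ad}_{A_1}^2[A_1,B_1],\qquad\delta B_2\equiv[A_1,B_3]-\tfrac1{12}\operatorname{ad}_{B_1}^2[A_1,B_1]. \tag{18}$$

By (15) and the third step above, modulo $q^5$,
$$\frac{Q^2(\tilde a_1\tilde b_1-a_1b_1)}{(1-Q^2)^2}=A_1'B_1'-\mathbf A_1\mathbf B_1\equiv[A_2,B_1]B_1+A_1[A_1,B_2]=2\pi i\,\partial_E(Q^4m).$$
At $E=0$ this gives (10).

In the same way, comparing $A_2'B_1'^2+A_1'^2B_2'$ with $\mathbf A_2\mathbf B_1^2+\mathbf A_1^2\mathbf B_2$ gives
$$Q^4(\tilde m-m)=\delta A_2\,B_1^2+A_1^2\,\delta B_2+O_*(\Lambda q^6). \tag{19}$$

To evaluate this, let $e_{k,n}=e^{2\pi ikT+n\Lambda E}$. Then
$$[e_{k,n},e_{k',n'}]=2\pi i\Lambda\,(kn'-nk')\,e_{k+k',n+n'} .$$
By (12), $A_1=qa_1(0)e_{1,1}$ and $B_1=qb_1(0)e_{-1,1}$, up to $O_*(hq)$. Substituting in (18) gives, up to $O_*(h\Lambda^3q^4)$,
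$$\delta A_2=-\tfrac23(2\pi i\Lambda)^3A_1^3B_1,\qquad\delta B_2=-\tfrac23(2\pi i\Lambda)^3A_1B_1^3 .$$
The two contributions to (19) have the same sign. The coefficients of $E^0$ and $E^1$ in (19) now give (11) and the bound on $m_1(-h)-m_1(h)$. This proves Proposition 9. ∎

## 7. Proof of the Theorem

**Lemma 10.** Let $u$ be bounded and holomorphic on $\mathcal S$. Suppose that on $\mathcal H$
$$\operatorname{disc}u(h):=u(h)-u(-h)=O(h^{-N}e^{-\sigma/h}),\qquad N,\sigma>0 .$$

(a) On $\mathcal S$ we have $u\sim\sum u_kh^{2k}$, with $|u_k|\le C\,\Gamma(2k+N)\sigma^{-2k}$. For small $h>0$, the remainder after $n$ terms is at most $C\sqrt n\,\Gamma(2n+N)(h/\sigma)^{2n}$.

(b) The Borel transform extends to $\mathbb C\setminus\{\zeta\in\mathbb R:|\zeta|\ge\sigma\}$, and $u$ is the Borel sum in the directions $0<\arg\zeta<\pi$.

(c) If $\operatorname{disc}u=(c+o(1))h^{-\nu}e^{-\sigma/h}$ as $h\to0^+$, then
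$$u_k=\frac{c+o(1)}{\pi i}\,\Gamma(2k+\nu)\,\sigma^{-2k-\nu}.$$

*Proof.* Apply Cauchy's formula in the variable $h^2$ on a slit disc. For $|\alpha|<\pi/2$ and $\alpha<\arg h<\alpha+\pi$, it gives
$$u(h)=v(h^2)+\frac1{\pi i}\int_0^{r_0e^{i\alpha}}\frac{x\,\operatorname{disc}u(x)}{x^2-h^2}\,dx, \tag{20}$$
where $v$ is holomorphic for $|h|<r_0$. Expanding the kernel gives the asymptotic expansion. With $\alpha=0$,
$$u_k=\frac1{\pi i}\int_0^{r_0}\operatorname{disc}u(x)\,x^{-2k-1}dx+O(r_0^{-2k}).$$
This gives the coefficient bound. It also gives (c), because the integral concentrates near $x=\sigma/2k$.

For $h>0$, take $\alpha=-1/(2\sqrt n)$. The remainder of the kernel has modulus at most $h^{2n}|x|^{-2n-1}/|\sin2\alpha|$, and $(\cos\alpha)^{-2n-N}$ is bounded. This proves (a).

Up to an entire function of exponential type, the Borel transform equals
$$\frac1{2\pi i}\int_0^{r_0}\operatorname{disc}u(x)\,(e^{\zeta/x}+e^{-\zeta/x})\,\frac{dx}x .$$
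Rotating the initial part of the path to $\arg x=\alpha$ continues the first term to $\operatorname{Re}((\zeta-\sigma)e^{-i\alpha})<0$, with exponential growth along rays. These half-planes cover $\mathbb C\setminus[\sigma,\infty)$. The second term is symmetric. For $h\in i\mathbb R_+$, Fubini's theorem shows that the Laplace transform along $i\mathbb R_+$ is (20). Analytic continuation gives the other directions. ∎

Define $K=16\pi^2\kappa$.

**Part 2.** By (10), $\operatorname{disc}K=O(h^{-7}e^{-4\pi^2/h})$. So Lemma 10 applies with $N=7$ and $\sigma=4\pi^2$. It remains to compute $K_0$.

Let $h\to0$ along $i\mathbb R_+$. By Proposition 2 and Montel's theorem, $\psi(\pm P/2+\tau)$ converge along subsequences to solutions for $h=0$. These have the form $(\tau^{-2},-2\tau^{-3})+\xi$, with $\xi=(O(\tau^{-4}),O(\tau^{-5}))$, on $|\arg(\mp\tau)|<\pi-\beta$.

Such solutions are unique. Indeed, at $h=0$ the bounds (4) hold with $\rho=1/|\tau|$ and $\mu=1$. So $U^{-1}\xi\to0$ along the real half-line, and $\xi$ satisfies the summation equation of Lemma 3. That equation is a contraction far out on the half-line. Thus the limits are $\psi_0^\mp$, and they are real.

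By (9), uniformly in $h$ and with $\tau=T-P/2$,
$$\Omega\big(\psi',\psi(\cdot-P)-\psi\big)=\begin{cases}\phantom{-}2\pi i\,b_1(0)e^{-2\pi i\tau}+O(e^{-3\pi|\operatorname{Im}\tau|})&\text{below},\\-2\pi i\,a_1(0)e^{2\pi i\tau}+O(e^{-3\pi|\operatorname{Im}\tau|})&\text{above}.\end{cases}$$
Hence the limit defining $\theta$ exists, $2\pi ib_1(0)\to\theta$, and $-2\pi ia_1(0)\to\bar\theta$. So $K_0=4|\theta|^2$.

**Part 1.** Let $h>0$. The model separatrix is an injective immersion. By Lemma 3, a primary point $\psi^u(T_1)=\psi^s(T_2)$ therefore has $T_1-T_2=O(h)$. After iterating $F$ we may assume $0\le T_2<1$.

Truncate the real chart $\Psi^u$ at order $E^4$. Its derivatives are tempered, its Jacobian is $1$ on $E=0$, and $\psi^u$ is injective on the disc with a tempered inverse. So the truncation is a diffeomorphism on $\{|T|<3,\ |E|<q^{1/2}\}$, and its inverse has tempered derivatives.

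Let $\mathcal E(T)$ be the $E$-coordinate of $\psi^s(T)$. It is real on the real axis. Primary orbits correspond to its zeros in $[0,1)$, and at such a zero $\omega=h^{-2}\mathcal E'$.

We compute $\mathcal E$ from (16). Shears do not change $E$. Moreover $\mathcal L_{A_1}^2E=\mathcal L_{B_1}^2E=0$, and $\mathcal L_{B_1}\mathcal L_{A_1}E$ is independent of $T$. So, for $|T|<2$,
$$\mathcal E(T)=g(T-t_h)+c_h+O(q^2),\qquad g=-2\pi iq\big(a_1(0)e^{2\pi iT}-b_1(0)e^{-2\pi iT}\big), \tag{21}$$
where $c_h=O(\Lambda q^2)$ is constant. By Cauchy's estimate this can be differentiated.

We have identically
$$g'^2+4\pi^2g^2=64\pi^4q^2\kappa=4\pi^2q^2K .$$
At a zero of $\mathcal E$, (21) gives $g=O(\Lambda q^2)$. Therefore $\mathcal E'^2=4\pi^2q^2(K+O(q))$, which is Part 1.

**Part 3.** Let $\theta\ne0$. By (21), the real function $\mathcal E/q$ is $C^1$-close to a sinusoid of period one and amplitude $2|\theta|$. Its zeros recur with period one, since homoclinic points are mapped to homoclinic points. So it has exactly two zeros per period, with opposite slopes. Part 1 now gives the formula for $\omega$.

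Since $K\to K_0\ne0$ on $\mathcal S$, the function $W=\sqrt K$ is bounded and holomorphic there, and
$$\operatorname{disc}W=\frac{\operatorname{disc}K}{W(h)+W(-h)} .$$
Lemma 10 gives the remaining estimates, and Stirling's formula gives the claim for $n=\lfloor2\pi^2/h\rfloor$. The $W_k$ are real because $\omega$ is real.

**Part 4.** By Proposition 9 and Lemma 10(a), $m_0$ and $m_1$ have asymptotic series in even powers of $h$. Since $\kappa\to|\theta|^2/4\pi^2\ne0$, formula (11) gives
$$\operatorname{disc}m_0=(c+o(1))\,h^{-21}e^{-4\pi^2/h},\qquad c\ne0 .$$
By Lemma 10(c), the asymptotic series of $m_0$ is not zero.

Now $\Lambda$ is odd in $h$, with a pole of order $7$. So the asymptotic series of $m_1+4\Lambda m_0$ has a non-zero odd part. It therefore has a leading term $c'h^{-\nu}$, with $c'\ne0$ and an integer $\nu\le7$. By (10),
$$\operatorname{disc}W=(c''+o(1))\,h^{-\nu}e^{-4\pi^2/h},\qquad c''\ne0 .$$
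Lemma 10(c) gives the stated asymptotics of $W_k$. ∎
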